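\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Rt}{\mathfrak{R}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Hol}{\on{Hol}}
\newcommand{\Vol}{\on{Vol}}
\newcommand{\SU}{\on{SU}}
\newcommand{\SO}{\on{SO}}
\newcommand{\PSU}{\on{PSU}}
\newcommand{\U}{\on{U}}
\newcommand{\sgn}{\on{sgn}}
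\newcommand{\Waff}{W_{\on{aff}}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\wh}{\widehat}
\newcommand{\olt}{\overline{\theta}}
\newcommand{\hh}{{\textstyle\frac{1}{2}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\ga}{\gamma}

\begin{document}

\title[Verlinde formulas with any number of markings]
{Verlinde formulas for non-simply connected groups with any number of markings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the pre-quantization conditions and the $\on{Spin}_c$-index for
moduli spaces of flat connections on a surface, with any compact
connected structure group and any number of prescribed boundary
holonomies. This proves the symplectic version of a conjecture of Fuchs
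and Schweigert, with explicit phase factors.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the $\on{Spin}_c$-index of the moduli space of
flat connections on a surface with prescribed boundary holonomies, for a
compact connected structure group that need not be simply connected. The
genus $h$ and the number $r$ of markings are arbitrary, and we treat
every pre-quantization of the associated loop group space, at every level
where one exists. These levels are determined in Theorem \ref{th:preq},
and the main result is Theorem \ref{th:main}. For a semi-simple group it
expresses the index as an average, over tuples of central elements and
with explicit phases, of sums
$$\sum_\lam S_{0\lam}^{\,2-2h-r}\,
S^{\ga_1}_{\mu_1\lam}\cdots S^{\ga_r}_{\mu_r\lam}.$$
Here $S^\ga$ is the modular matrix of the orbit Lie algebra \cite{fss1}
attached to the central element $\ga$. Groups with a center of positive
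dimension are covered by Corollary \ref{cor:general}.

Formulas of this shape were conjectured by Fuchs and Schweigert
\cite{fs}, who did not specify the phases or the admissible levels. For
closed surfaces, the groups $\SO(3)$ and $\PSU(p)$, $p$ prime, had been
treated by Pantev \cite{pa} and Beauville \cite{be}. Alekseev, Meinrenken
and Woodward \cite[Theorem 5.1]{amw1} obtained a formula for semi-simple
groups and at most one marking, under a condition on the level that is
sufficient but not necessary. For simple groups and at most one marking,
Krepski \cite{kr1} found the exact condition, and Meinrenken \cite{me}
proved the formula at all such levels, leaving the case of several
markings open. In that case the index was known for $\SO(3)$, by Krepski
and Meinrenken \cite{km}, and the pre-quantization condition also for
$\PSU(p)$, by Krepski \cite{kr2}. None of these results involves a matrix
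$S^\ga$, $\ga\neq e$, of size greater than one.

Like \cite{amw1,km,me}, we start from the fixed point formula for loop
group actions \cite{amw2}. With several markings, the fixed point
manifolds are indexed by the Weyl groups of the orbit Lie algebras. They
need not meet the identity level set of the moment map, which is where
the phases were evaluated in those papers. We show instead that the phase
at an arbitrary fixed point is a product of factors belonging to the
handles and the markings, and we find the latter by wall crossing. The
action of the center on the pre-quantum line bundle is then reduced to a
calculation with clock and shift matrices.

As in the three papers just cited, our results concern indices. The
conjecture in \cite{fs} is phrased in terms of conformal blocks. The
passage to that setting involves vanishing theorems of the kind proved by
Teleman \cite{te}, and we do not carry it out.

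\vskip.3in
\begin{center}{\bf Notation.}\end{center}
\vskip.1in

We mostly follow \cite{amw1}. The group $G$ is compact, connected and
simply connected, with center $Z$, maximal torus $T=\t/\Lambda$, weight
lattice $\Lambda^*$, roots $\Rt\supset\Rt_+$, closed fundamental alcove
$\Alc$, affine Weyl group $\Waff$, and Weyl denominator $J$. A level $k$
is a tuple of positive integers, one for each simple factor. The inner
product $B=B_k$ is the corresponding combination of basic inner products,
and $B_k^\flat:\t\to\t^*$ is the induced isomorphism, with inverse
$B_k^\sharp$. The level $k$ weights are
$\Lambda_k^*=\Lambda^*\cap B_k^\flat(\Alc)$. An affine map $w$ of $\t$ has
linear part $\bar w$, and acts on $\t^*$ by
$w\bullet_k\nu=B_k^\flat(wB_k^\sharp\nu)$. With $c$ the tuple of dual
Coxeter numbers and $\rho$ the half-sum of positive roots, put
$$l=k+c,\qquad \zeta_*=B_c^\sharp\rho,\qquad
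\zeta_\lam=B_l^\sharp(\lam+\rho),\qquad t_\lam=\exp\zeta_\lam .$$
Unless stated otherwise, volumes are taken with respect to $B_l$. We write
$\ex(x)=e^{2\pi ix}$, and $\det'$ for the product of the non-zero
eigenvalues. We put $\saw{x}=x-\lfloor x\rfloor-\hh$ for $x\notin\Z$, and
$\saw{x}=0$ for $x\in\Z$. Further notation:
\begin{tabbing}
\indent \= $\fa_\ga$, $\pi_\ga$, $x_\ga$, $N_\ga$\quad \= \kill
\> $M$, $M'$, $\Delta(\Gamma)$ \> holonomy manifolds and deck group; \ref{sec:hol}, \ref{sec:prime}\\
\> $\fa_\ga$, $\pi_\ga$, $x_\ga$, $N_\ga$ \> data attached to $\ga\in Z$; \ref{sec:center}\\
\> $Z_k$, $o_\ga$, $u_\ga$, $S^\ga$ \> fixed weights and modular matrices; \ref{sec:orbit}\\
\> $\eps$, $\vt$, $\psi$ \> phase factors; \ref{sec:preq}
\end{tabbing}

\section{Moduli spaces with markings}

\subsection{Holonomy manifolds}\label{sec:hol}
Fix $\mu_1,\ldots,\mu_r\in\Lambda_k^*$. We assume $r\ge1$; a closed
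surface corresponds to $r=1$, $\mu_1=0$. Let $\xi_j=B_k^\sharp\mu_j$, and
let $\Co_j$ be the conjugacy class of $\exp\xi_j$. Then
$$M=G^{2h}\times\Co_1\times\cdots\times\Co_r,\qquad
\Phi(a,y)=\prod_{i=1}^h[a_{2i-1},a_{2i}]\prod_{j=1}^ry_j$$
is a group valued Hamiltonian $G$-space \cite{amm}, and $M\qu G$ is the
moduli space of flat $G$-connections with holonomies in the $\Co_j$. The
associated Hamiltonian $LG$-space $\wh M$ consists of pairs $(m,A_0)$,
where $A_0$ is a connection on the circle with $\Hol(A_0)=\Phi(m)$. It is
simply connected, and has a pre-quantum line bundle $L$, unique up to
isomorphism. The integrality of $k$ and of the $\mu_j$ is necessary for the
existence of $L$ \cite[Section 3.2]{me}, so nothing is lost by assuming it.

We use the sign conventions of \cite{km,me}. Regard $\Phi$ as a word
$g_1\cdots g_n$ in the letters $a_i^{\pm1},y_j$, and let
$X_i=\Ad_{g_1\cdots g_{i-1}}g_i^*\olt$, where $\olt$ is the right-invariant
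Maurer-Cartan form. The 2-form on $M$ is
$$\om=\sum_j\om_{\Co_j}+\hh\sum_{i<j}\big(B(X_i\otimes X_j)-B(X_j\otimes X_i)\big).$$
Here $\om_\Co(X_\Co,X'_\Co)=\hh B((\Ad_y-\Ad_y^{-1})X,X')$ at $y\in\Co$, and
$X_M$ denotes the vector field with flow $\exp(\tau X)$. It will be more
convenient to work with the bilinear form
\begin{align*}
\beta&=\om+\hh B(\Phi^*\olt\otimes\Phi^*\olt)\\
&=\sum_j\om_{\Co_j}+\hh\sum_iB(X_i\otimes X_i)+\sum_{i<j}B(X_i\otimes X_j).
\end{align*}
It satisfies $\beta(v,v)\ge0$, and it is non-degenerate because
$\ker\om\cap\ker d\Phi=0$. The moment map condition reads
\begin{equation}\label{eq:moment}
\beta(X_M,v)=B(X,\Phi^*\olt(v)),\qquad X\in\g.
\end{equation}
The second expression shows that \emph{$\beta$ is block triangular}, with
one block for each handle and one for each marking. In right
trivialization, the block of a marking is
\begin{equation}\label{eq:block}
B\big((1-\Ad_{y})^{-1}\,\cdot\,,\,\cdot\,\big)\quad\text{on}\quad(1-\Ad_{y})\g,
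\end{equation}
with $y=y_j$.

\subsection{Non-simply connected groups}\label{sec:prime}
Let $G'=G/\Gamma$ with $\Gamma\subset Z$. Multiplication of conjugacy
classes defines an action of $Z$ on $\Alc$ and on $\Lambda_k^*$. Let
$\Gamma_{\mu_j}$ be the stabilizers, and put
$$\Delta_\partial=\Big\{(\ga_1,\ldots,\ga_r)\in\prod_j\Gamma_{\mu_j}\ \Big|\
\prod_j\ga_j=e\Big\},\qquad \Delta=\Delta(\Gamma)=\Gamma^{2h}\times\Delta_\partial.$$
We write elements of $\Delta$ as
$\delta=(\delta_1,\ldots,\delta_{2h};\ga_1,\ldots,\ga_r)$, and denote by
$\Gamma(\delta)\subset Z$ the group generated by the entries. The group
$\Delta$ acts freely on $M$ by multiplication, preserving $\om$ and $\Phi$.
Hence
$$M'=M/\Delta$$
is again a group valued Hamiltonian $G$-space. A \emph{pre-quantization} of
$M'$ is a pre-quantum line bundle over $\wh M/\Delta$. Equivalently, it is a
lift $\delta\mapsto\delta_L$ of the $\Delta$-action to $L$, preserving the
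connection.

The quotients $M'\qu G$ make up the moduli space for $G'$ (cf.\
\cite[Section 2.3]{km}). Indeed, if $\Co_j'\subset G'$ is the image of
$\Co_j$, then $M$ covers $(G')^{2h}\times\prod\Co_j'$ with group
$\Gamma^{2h}\times\prod\Gamma_{\mu_j}$, and the surface relation in $G'$
becomes $\Phi\in\Gamma$. So the moduli space of flat $G'$-connections with
holonomies in the $\Co_j'$ is the disjoint union of the spaces $M'\qu G$ for
the markings $(\ga\bullet_k\mu_1,\mu_2,\ldots,\mu_r)$, where $\ga$ runs over
$\Gamma/(\Gamma_{\mu_1}\cdots\Gamma_{\mu_r})$.

\subsection{The fixed point formula}\label{sec:fp}
For any compact connected group valued Hamiltonian $G$-space $M'$ with a
level $k$ pre-quantization, \cite[Theorem 4.3]{amw2} states that
\begin{equation}\label{eq:fp}
\chi(M'\qu G)=\sum_{\lam\in\Lambda_k^*}\frac{|J(t_\lam)|^2}{\Vol(T)^2}
\sum_{F\subset (M')^{t_\lam}}z\,\kappa\int_F
\frac{\hat A(F)\,e^{\frac12c_1(\cL_F)}}{\mathcal D(\nu_F,t_\lam)}.
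\end{equation}
If the quotient is singular, its index $\chi$ is defined by partial
desingularization. The fixed point components $F$ are symplectic. The class
$\mathcal D$ is the characteristic class $\mathcal D_\R$ of the normal bundle
from \cite{amw2}, divided by its degree zero part. A line bundle of even
level on the loop group space induces a line bundle on $F$. On real Chern
classes this operation is additive. It takes pre-quantum bundles to
pre-quantum bundles, and at level zero it is descent to $M'$ followed by
restriction. The bundle $\cL_F$ is induced by the
$\on{Spin}_c$-line bundle $\cL$, which has level $2l$.

The number $z\kappa$ is the degree zero part of the fixed point expression
in \cite{amw2}. It depends only on $F$ and $t=t_\lam$, and is computed from
any point $\hat m=(m,\xi)$ with $m\in F$ and $\xi\in\t$, as follows. The
factor $z$ is the eigenvalue of $t$ on the pre-quantum line at $\hat m$. Let
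$E\subset T_mM'$ be the pre-image under $\Phi^*\olt$ of the centralizer
$\g_{\exp\xi}$. This is the tangent space to the symplectic cross-section.
Let $A$ be the action of $t$ on $T_mM'$, and give $E$ an $A$-invariant
complex structure $I$ with $\om(\cdot,I\cdot)$ an inner product. Choose
$w\in\Waff$ with $\xi\in w\Alc$, and let $\Rt(\xi,w)$ be the set of roots with
$\alpha(\xi)\in\Z$ and $\alpha\ge\alpha(\xi)$ on $w\Alc$. Then
\begin{equation}\label{eq:kappa}
\kappa=\frac{\det(\bar w)\ t^{w\bullet_c\rho}\
\prod_{\alpha\in\Rt(\xi,w)}(1-t^{-\alpha})}{J(t)\ \det'_\C(1-A^{-1}|_E)}.
\end{equation}
See \cite[Section 4.4]{amw2}, and the proof of \cite[Proposition 4.8]{amw2},
read in degree zero at the point $\hat m$. For example, if $M'$ is the regular
conjugacy class through $\exp\xi_1$, the point $\xi=\xi_1$ gives $z=t^{\mu_1}$
and $\kappa=t^\rho/J(t)$.

\section{Fixed point manifolds}

\subsection{The action of the center}\label{sec:center}
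An element $\ga\in Z$ acts on $\Alc$ by an affine isometry
$\xi\mapsto w_\ga\xi+v_\ga$ of $\t$. Here $w_\ga$ is in the Weyl group, and
$v_\ga$ is the vertex of $\Alc$ with $\exp v_\ga=\ga$. The interior point
$\zeta_*$ is fixed by $Z$. Hence $\ga$ fixes $\zeta_\lam$ if and only if it
fixes $\lam\in\Lambda_k^*$.

For a subgroup $\Gamma\subset Z$, let $\fa_\Gamma\subset\t$ be the subspace
fixed by all $w_\ga$, $\ga\in\Gamma$, and $\pi_\Gamma$ the orthogonal
projection onto it. Let $x_\Gamma$ be the barycenter of the orbit
$\Gamma\cdot0$. Since $v_\ga=(1-w_\ga)\zeta_*$, we have $\pi_\Gamma x_\Gamma=0$.
The fixed point set of the affine action is $\t^\Gamma=x_\Gamma+\fa_\Gamma$. Let
$H_\Gamma$ be the centralizer of $\fa_\Gamma$ in $G$, and $K_\Gamma$ its
commutator subgroup. If $\Gamma$ is generated by $\ga$, we use $\ga$ as the
index, and we put $\Alc^\ga=\Alc\cap\t^\ga$.

The next lemma belongs to the theory of almost commuting pairs, due to
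Schweigert \cite{sc} and Borel, Friedman and Morgan \cite{bfm}. A proof is
included in Appendix \ref{app:center}.

\begin{lemma}\label{lem:center}
\begin{enumerate}
\item[(a)] $K_\Gamma$ is a product of groups $\SU(N_i)$, with maximal torus
$\exp\fa_\Gamma^\perp$. The group $\Gamma$ is central in $K_\Gamma$ and maps onto
the center of each factor. Projection to $\fa_\Gamma^\perp$ maps $\Alc$
equivariantly into the alcove of $K_\Gamma$, whose barycenter is $x_\Gamma$.
\item[(b)] The centralizer $\Waff^\ga$ of $\ga$ in $\Waff$ is simply transitive
on the $\ga$-stable alcoves. It acts on $\t^\ga$ as the group generated by the
reflections in the walls of $\Alc^\ga$. Its translation lattice is
$\Lambda_\ga=\pi_\ga\Lambda$, and $x_\ga$ is a special point, that is, its
stabilizer is a complement to $\Lambda_\ga$.
\item[(c)] Any two pairs in $\SU(N)$ whose commutator is the same generator
of the center are conjugate.
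\end{enumerate}
\end{lemma}

By (a), a weight $\nu$ fixed by all $w_\ga$, $\ga\in\Gamma$, extends to a
character $g\mapsto g^\nu$ of $H_\Gamma$. For $w\in\Waff^\ga$ we write
$\sgn(w)=\det(\bar w|_{\fa_\ga})$.

Let $N_\ga$ be the component of the normalizer of $T$ lying over $w_\ga$. If
$t=\exp\zeta$ with $\zeta\in\t^\ga$, then
\begin{equation}\label{eq:twist}
tyt^{-1}=\ga y\qquad\text{for }y\in N_\ga.
\end{equation}
Conversely, suppose $\zeta$ is interior to $\Alc$ and $tyt^{-1}=\ga y$. Then
$yty^{-1}=\ga^{-1}t$, so $\ga$ fixes $\zeta$ and $y\in N_\ga$.

Call $g\in G$ \emph{real} if $\Ad_g$ preserves the split form of $\g^\C$
spanned by a Chevalley basis adapted to $\g$ and $\t$. Each reflection has a
real representative in its root subgroup. We can therefore choose a real
element $q_\ga\in K_\ga\cap N_\ga$. Let $p_\ga=\exp x_\ga$. The pairs
$(p_\ga,q_\ga)$ and $(q_\ga^{-1},p_\ga)$ both have commutator $\ga$. By (a) and
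(c), there is $f_\ga\in K_\ga$ with
$$f_\ga^{-1}p_\ga f_\ga=q_\ga^{-1},\qquad f_\ga^{-1}q_\ga f_\ga=p_\ga.$$
For $\xi\in\t^\ga$ put
\begin{equation}\label{eq:y}
y_\ga(\xi)=f_\ga\exp(\xi)f_\ga^{-1}=q_\ga\exp(\pi_\ga\xi)\in N_\ga.
\end{equation}
The $T$-conjugacy classes in $N_\ga=q_\ga T$ are the cosets of
$\exp\fa_\ga^\perp$. Hence $y_\ga$ identifies the set of these classes with
$\t^\ga/\Lambda_\ga$.

\subsection{Orbit Lie algebras}\label{sec:orbit}
Call a simple factor of $G$ \emph{exceptional} if it has type $B_N$, $N\geq2$,
or type $C_N$ with $N$ even. We define $o_\ga\in\Alc^\ga$ factor by factor. On
an exceptional factor where $\ga\ne e$, it is the vertex of $\Alc$ opposite to
the wall of the $\ga$-fixed short simple root. On every other factor it is
$x_\ga$. Put $u_\ga=o_\ga-x_\ga=\pi_\ga o_\ga$. Let $Z_k\subset Z$ be the set of
elements that fix some level $k$ weight. The following is also checked in
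Appendix \ref{app:center}.

\begin{lemma}\label{lem:origin}
The point $o_\ga$ is special, $2u_\ga\in\Lambda_\ga$, and $\exp u_\ga$ is real.
The set $Z_k$ is a group, and has a common fixed point in $\Lambda_k^*$. If
$\ga\in Z_k$, then $B_k^\flat o_\ga$ is a weight.
\end{lemma}

Let $\breve W_\ga$ be the stabilizer of $o_\ga$ in $\Waff^\ga$, and $d_\ga$ the
number of its elements acting on $\t^\ga$ as reflections. For $\ga$-fixed
weights $\mu,\lam\in\Lambda_k^*$ define
\begin{equation}\label{eq:S}
S^\ga_{\mu\lam}=\frac{i^{-d_\ga}}{\Vol(\fa_\ga/\Lambda_\ga)}
\sum_{w\in\breve W_\ga}\sgn(w)\,
\ex\big(B_l(w\zeta_\mu-o_\ga,\zeta_\lam-o_\ga)\big).
\end{equation}
The group $\Waff^\ga$ is the Weyl group of the orbit Lie algebra \cite{fss1},
and \eqref{eq:S} is its Kac-Peterson matrix, in the convention complex
conjugate to \cite[Chapter 13]{kac}. We will use only the formula
\eqref{eq:S}. For $\ga=e$ we omit the superscript, so that
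$$S_{0\lam}=|J(t_\lam)|/\Vol(T),\qquad S_{\mu\lam}=S_{0\lam}\,\chi_\mu(t_\lam).$$

In Appendix \ref{app:lifts} we choose a second element $n_\ga\in N_\ga$, which
commutes with a representative $g_w$ of $\bar w$ for each $w\in\Waff^\ga$.
Given $t=\exp\zeta$ with $\zeta\in\t^\ga$, put
$$t'=f_\ga^{-1}tf_\ga=q_\ga^{-1}\exp(\pi_\ga\zeta),\qquad s_\ga=n_\ga t'\in T.$$

\begin{lemma}\label{lem:s}
If the weight $\nu$ is fixed by $w_\ga$, then $s_\ga^\nu=n_\ga^\nu\,t^\nu$. If $k$
is any level, $\mu\in\Lambda_k^*$ is fixed by $\ga$, and $w\in\breve W_\ga$, then
$$s_\ga^{\,w\bullet_k\mu-\mu}=\ex\big(\la w\bullet_k\mu-\mu,\zeta-o_\ga\ra\big).$$
\end{lemma}

\begin{proof}
The first claim holds because $t$ and $t'$ are conjugate in $H_\ga$. For the
second, $\nu=\mu-B_k^\flat o_\ga$ is a $w_\ga$-fixed weight, and
$w\bullet_k\mu-\mu=\bar w\nu-\nu$. Since $g_w$ commutes with $n_\ga$, we have
$n_\ga^{\bar w\nu}=n_\ga^\nu$. Furthermore
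$u_\ga-\bar w^{-1}u_\ga=w^{-1}x_\ga-x_\ga\in\Lambda_\ga$, so that
$\la\bar w\nu-\nu,o_\ga\ra\in\Z$.
\end{proof}

\subsection{The fixed point sets}\label{sec:fixed}
Let $t=t_\lam$. The pre-image of $(M')^t$ in $M$ is the disjoint union, over
$\delta\in\Delta$, of the sets
$$M^{\delta,t}=\{m\in M\,|\ t\cdot m=\delta\cdot m\}.$$
So the sum over $F$ in \eqref{eq:fp} is $(\#\Delta)^{-1}$ times a sum over all
components of these sets. By \eqref{eq:twist} and its converse,
$M^{\delta,t}$ is empty unless $\Gamma(\delta)$ fixes $\lam$. In that case,
\eqref{eq:y} and Lemma \ref{lem:center}(b) show that its components are
\begin{equation}\label{eq:F}
F_\delta(\xi')=\prod_{i=1}^{2h}N_{\delta_i}\times
\prod_{j=1}^ry_{\ga_j}(\xi_j')\exp\fa_{\ga_j}^\perp,
\end{equation}
where $\xi_j'$ runs over $\Waff^{\ga_j}\xi_j$ modulo $\Lambda_{\ga_j}$.

We mark the point $a_i=q_{\delta_i}$, $y_j=y_{\ga_j}(\xi_j')$ of $F_\delta(\xi')$.
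All the elements $q$ involved lie in $K_{\Gamma(\delta)}$. Hence the value of
$\Phi$ at this point has a logarithm $\xi_0\in\t$, depending affinely on
$\xi'\in\prod\t^{\ga_j}$, with
\begin{equation}\label{eq:log}
\pi_{\Gamma(\delta)}\xi_0=\pi_{\Gamma(\delta)}(\xi_1'+\cdots+\xi_r').
\end{equation}
Taking $A_0=\xi_0$ we obtain a point $\hat m_\delta(\xi')\in\wh M$.

\begin{proposition}\label{prop:int}
Let $D_\ga=\det'(1-w_\ga)$. For every $F=F_\delta(\xi')$, the integral in
\eqref{eq:fp} equals
$$\Vol(T)^{2h+r}\prod_{j=1}^r
\Vol(\fa_{\ga_j}/\Lambda_{\ga_j})^{-1}D_{\ga_j}^{-1/2}.$$
\end{proposition}

\begin{proof}
Let $T^{2h+r}$ act on $M$ by left multiplication on the $a_i$ and conjugation
on the $y_j$. This action commutes with $\delta^{-1}t$ and is transitive on $F$.
Thus $TF$ and the eigenbundles of $\nu_F$ are homogeneous bundles over a
torus, and $\hat A(F)=\mathcal D=1$ in real cohomology.

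Next, $H^2(M,\R)=\bigoplus H^2(\Co_j,\R)$ restricts to zero on $F$, because an
orbit map $T\to\Co_j$ factors through $G$. So the real Chern class on $F$
induced by a line bundle over $\wh M$ depends only on the level. Comparing a
power of $\cL$ with powers of the pre-quantum bundles for the simple factors,
we find that $\hh c_1(\cL_F)$ is the class of the symplectic form defined by
$B_l$. The integral is therefore the symplectic volume.

On the space $E$ of Section \ref{sec:fp}, which contains $T_mF$, let
$Qv=(\Phi^*\olt(v))_M$. Then $Q$ commutes with $A$, and by equivariance of
$\Phi$ and \eqref{eq:moment},
\begin{equation}\label{eq:unip}
Q^2=0,\qquad \beta|_E=\om\big((1+\hh Q)\,\cdot\,,\,\cdot\,\big).
\end{equation}
Hence $\om$ and $\beta$ have the same determinant on $T_mF$, and this is a
product over the blocks. By \eqref{eq:block}, the $j$th marking contributes
$D_{\ga_j}^{-1}$. For a handle whose two coordinates act on $\t$ by the
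commuting elements $w_1,w_2$, the four forms $X_i$ take $(v,v')\in\t\oplus\t$ to
$v,\ w_1v',\ -w_2v,\ -v'$. The block is
$$\begin{pmatrix}1-w_2&w_1-1+w_2^{-1}\\-w_1^{-1}w_2&1-w_1^{-1}\end{pmatrix},$$
which has determinant $1$. It remains to note that
$\Vol(\exp\fa_\ga^\perp)=\Vol(T)/\Vol(\fa_\ga/\Lambda_\ga)$.
\end{proof}

The multiplicativity of volumes seen here was used in a different form in
\cite{amw1,km}.

\section{The factor $\kappa$}

In this section $t=\exp\zeta$, where $\zeta$ is any interior point of $\Alc$.

\subsection{Factorization}
Let $\beta$ be a non-degenerate bilinear form on a real vector space $V$, with
$\beta(v,v)\ge0$. Let $A$ be a linear map preserving $\beta$ and some inner
product, and write $\beta=(\mathsf b\,\cdot,\cdot)$. The eigenvalues of $\mathsf b$
are non-zero, with arguments in $[-\pi/2,\pi/2]$. Define
$$\Psi(V)={\det}'(1-A)^{-1/2}\exp\Big(i\sum\saw{a}\arg b\Big),$$
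where the sum is over the joint eigenvalues $(\ex(a),b)$ of $(A,\mathsf b)$ on
$V^\C$, with multiplicities. This number is unchanged by a deformation of
$\mathsf b$, within this class, that preserves the argument of its determinant on
each eigenspace of $A$. In particular it does not depend on the inner
product. It is multiplicative if $\beta$ is block triangular with
$A$-invariant blocks. If $\beta$ is symplectic we may take $\mathsf b=I$. Since
$\arg(1-\ex(a))=\pi\saw a$, we then have
\begin{equation}\label{eq:sympl}
\Psi(V)={\det}'_\C(1-A^{-1})^{-1}.
\end{equation}

If $\Ad_g$ and $\Ad_y$ commute, let $\Psi(g,y)$ be the invariant of the form
\eqref{eq:block}, with $A=\Ad_g$. Its phase is
\begin{equation}\label{eq:ded}
\exp\Big(-\pi i\sum\saw a\saw{a'}\Big),
\end{equation}
summed over the joint eigenvalues $(\ex(a),\ex(a'))$ of $(\Ad_g,\Ad_y)$ on $\g^\C$.
Suppose that $y=\exp\xi\in T$, and that $g$ normalizes $T$ and fixes a vector
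$X\in\t$ which is regular for $\g_y$. Let $\fn_X$ be the sum of the root spaces
with $\alpha(\xi)\in\Z$, $\alpha(X)>0$. If $\Ad_g$ has no non-zero fixed vector in
$\fn_X$, then
\begin{equation}\label{eq:limit}
\lim_{\tau\downarrow0}\Psi(g,\exp(\xi+\tau X))
=\frac{\Psi(g,\exp\xi)}{\det(1-\Ad_g^{-1}|_{\fn_X})},
\end{equation}
because $\saw{a'}$ tends to $-\hh$ on $\fn_X$ and to $\hh$ on its conjugate.

\begin{proposition}\label{prop:kappa}
At any fixed point $\hat m=(m,\xi)$ with $\xi\in\t$,
$$\kappa=\ex\big(B_c(\xi,\zeta-\zeta_*)\big)\,\Psi(T_mM').$$
\end{proposition}

\begin{proof}
We have $T_mM'=E\oplus\{X_{M'}\,|\ X\perp\g_{\exp\xi}\}$. By \eqref{eq:moment} the
sum is $\beta$-orthogonal, and the second summand is isomorphic to
\eqref{eq:block} with $y=\exp\xi$. By \eqref{eq:unip}, the linear deformation
from $\beta|_E$ to $\om|_E$ has constant determinant on each eigenspace of $A$.
So \eqref{eq:sympl} gives
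$$\Psi(T_mM')=\Psi(t,\exp\xi)\,{\det}'_\C(1-A^{-1}|_E)^{-1}.$$
Suppose $\xi$ is interior to $w\Alc$, and let $m_\alpha=\lfloor\alpha(\xi)\rfloor$.
By \eqref{eq:ded},
\begin{align*}
\Psi(t,\exp\xi)&=|J(t)|^{-1}\ex\Big(-\sum_{\alpha\in\Rt_+}
(\alpha(\zeta)-\hh)(\alpha(\xi)-m_\alpha-\hh)\Big)\\
&=\ex\big(-B_c(\xi,\zeta-\zeta_*)\big)\det(\bar w)\,t^{w\bullet_c\rho}/J(t).
\end{align*}
Here we used the standard identities $\sum\alpha\otimes\alpha=B_c$,
$\sum m_\alpha\alpha=w\bullet_c\rho-\rho$ and $(-1)^{\sum m_\alpha}=\det\bar w$, with
sums over $\Rt_+$, together with $J(t)=i^{\#\Rt_+}|J(t)|$. If $\xi$ is on the
boundary of $w\Alc$, then \eqref{eq:limit} supplies the additional factor
$\prod_{\Rt(\xi,w)}(1-t^{-\alpha})$. Now compare with \eqref{eq:kappa}.
\end{proof}

Since $\beta$ is block triangular, the proposition factors $\kappa$. This may be
viewed as a pointwise counterpart of the compatibility of twisted
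$\on{Spin}_c$-structures with fusion \cite{am}. At the point
$\hat m_\delta(\xi')$, the map $A$ is $\Ad_t$ in each coordinate. The block of a
handle is a matrix of real polynomials in the $\Ad_{q_{\delta_i}}^{\pm1}$. It
commutes with complex conjugation relative to the split form, and this
conjugation preserves each eigenspace of $\Ad_t$. Hence the arguments cancel
in pairs, and the handle contributes $|J(t)|^{-2}$. Using \eqref{eq:log} and
$\zeta-\zeta_*\in\fa_{\Gamma(\delta)}$, we obtain
\begin{equation}\label{eq:factor}
\kappa=|J(t)|^{-2h}\prod_{j=1}^r\Theta_{\ga_j}(\xi_j'),
\end{equation}
where
$$\Theta_\ga(\xi)=\ex\big(B_c(\xi,\zeta-\zeta_*)\big)\,\Psi(t,y_\ga(\xi)).$$

\subsection{The contribution of a marking}

\begin{proposition}\label{prop:theta}
Suppose $\ga$ fixes $\zeta$. For all $\xi\in\t^\ga$,
\begin{equation}\label{eq:theta}
\Theta_\ga(\xi)=C_\ga\sum_{w\in\Waff^\ga,\ \xi\in w\Alc}
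\sgn(w)\,s_\ga^{\,w\bullet_c\rho-\rho},
\end{equation}
where
$$C_\ga=\frac{i^{-d_\ga}D_\ga^{1/2}}{|J(t)|}\,
\ex\big(B_c(\zeta_*-o_\ga,\zeta-o_\ga)+B_c(u_\ga,\zeta-\zeta_*)\big).$$
\end{proposition}

\begin{proof}
We drop the index $\ga$ where possible. Conjugation by $f$ gives
$\Psi(t,y(\xi))=\Psi(t',\exp\xi)$. It also shows that the common fixed vectors
of $\Ad_{t'}$ and $\Ad_{\exp\xi}$ form the space $\fa$. Thus \eqref{eq:limit}
applies to $g=t'$ and $X\in\fa$.

\emph{Regular points.} For regular $\xi$ the form \eqref{eq:block} lives on
$\t^\perp$. Since $\Ad_{t'}$ acts on $\t$ by $w_\ga^{-1}$, we get
$|\Theta(\xi)|=D^{1/2}/|J(t)|$. The derivative of the sum in \eqref{eq:ded} in a
direction $X\in\fa$ is
$$\sum_{\alpha\in\Rt}\saw{\alpha(\zeta)}\,\alpha(X)=2B_c(X,\zeta-\zeta_*).$$
So $\Theta$ has a constant value $\Theta_w$ on the interior of each $w\Alc^\ga$.

\emph{Wall crossing.} Let $w_O$ be the reflection in a wall of $\Alc^\ga$, and
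$\fn_O$ the nilpotent algebra from Appendix \ref{app:lifts}. Apply
\eqref{eq:limit} on both sides of a generic point of the wall between
$w\Alc^\ga$ and $ww_O\Alc^\ga$. The two algebras $\fn_X$ are
$\fn=\Ad_{g_w}\fn_O$ and its conjugate. Therefore
$$\Theta_{ww_O}/\Theta_w=\det(-\Ad_{t'}^{-1}|_\fn)
=\det(\Ad_s^{-1}|_\fn)\,\det(-\Ad_n|_{\fn_O}),$$
where we used $t'^{-1}=s^{-1}n$ and $g_wn=ng_w$. The roots of $\fn$ add up to
$w\bullet_c\rho-ww_O\bullet_c\rho$, and the last determinant is $-1$ by Lemma
\ref{lem:lifts}. By induction,
$\Theta_w=\Theta_1\sgn(w)\,s^{w\bullet_c\rho-\rho}$.

\emph{Singular points.} Given any $\xi\in\t^\ga$, realize the flag manifold of
the connected group $G_{\exp\xi}$ as the adjoint orbit of a generic $X\in\fa$.
The map $\Ad_{t'}$ is a holomorphic automorphism of this orbit, and its fixed
points are the points $X'$ of the orbit that lie in $\fa$. There is one for
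each $\ga$-stable alcove containing $\xi$. The holomorphic Lefschetz formula for
the structure sheaf gives $\sum_{X'}\det(1-\Ad_{t'}^{-1}|_{\fn_{X'}})^{-1}=1$. By
\eqref{eq:limit}, $\Theta(\xi)$ is the sum of the $\Theta_w$ with $\xi\in w\Alc$.
This proves \eqref{eq:theta} with $\Theta_1$ in place of $C$.

\emph{The constant.} Only the phase of $\Theta_1$ remains to be found. Take
$\xi=o$. The element $y(o)=q\exp u$ is real, so $\Psi(t,y(o))>0$ by the argument
used for the handles. Thus $\Theta(o)$ has phase $\ex(B_c(u,\zeta-\zeta_*))$. On
the other hand, with $\rho'=\rho-B_c^\flat o$, Lemma \ref{lem:s} gives
$$\Theta(o)=\Theta_1\,\ex(-\la\rho',\zeta-o\ra)\,\breve J(\zeta),\qquad
\breve J(\zeta)=\sum_{w\in\breve W}\sgn(w)\,\ex(\la\bar w\rho',\zeta-o\ra).$$
It suffices to show $i^{-d}\breve J(\zeta)>0$. The weight $\rho'$ is half the sum
of $\Rt(o,1)$. Indeed, both lie in $\fa^*$, they have the same image under
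$1-\bar w_O$ for each generator $w_O$ of $\breve W$, and $\breve W$ fixes no non-zero
vector in $\fa^*$. So the longest element of $\breve W$ takes $\rho'$ to $-\rho'$,
and $i^{-d}\breve J$ is real. It has no zeros in the interior of $\Alc^\ga$, since
$\Theta(o)\ne0$. As for any alternating sum, its leading Taylor term at $o$ is a
positive multiple of the product of the $d$ linear forms that define the
reflecting hyperplanes and are positive on $\Alc^\ga$. Hence it is positive.
\end{proof}

\section{Pre-quantization of $M'$}\label{sec:preq}

For $\ga,\ga'\in Z_k$ define
\begin{equation}\label{eq:phases}
\eps(\ga,\ga')=\ex\big(B_k(x_\ga,v_{\ga'})\big),\qquad
\vt(\ga)=\ex\big({\textstyle\frac32}B_k(x_\ga,x_\ga)\big).
\end{equation}
Phases of this kind occur in the fixed point resolution of Fuchs, Schellekens
and Schweigert \cite{fss2}. By Lemma \ref{lem:center}(a), they can be computed
in the group $K=K_{Z_k}=\prod\SU(N_i)$. Let $k_i$ be the levels of $K$ defined by
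$B_k$. A $Z_k$-fixed level $k$ weight restricts on the $i$th factor to $k_i/N_i$
times the half-sum of positive roots. Hence $N_i$ divides $k_i$. Lemma
\ref{lem:clock} now shows that $\eps$ is a symmetric bicharacter with values
$\pm1$.

The goal of this section is the following result.

\begin{theorem}\label{th:preq}
The space $M'$ is pre-quantizable if and only if
\begin{enumerate}
\item[(a)] $h=0$, or $B_k$ is integer-valued on the lattice
$\exp_T^{-1}(\Gamma)$; and
\item[(b)] $\prod_{j=1}^r\eps(\ga_j,\ga_j')=1$ for all
$(\ga_j),(\ga_j')\in\Delta_\partial$.
\end{enumerate}
In this case each pre-quantization determines, by \eqref{eq:psidef} below, a
function $\psi:\Delta(\Gamma\cap Z_k)\to\U(1)$ with
\begin{equation}\label{eq:psi}
\psi(\delta)\psi(\delta')=\psi(\delta\delta')\prod_{1\le i\le j\le r}\eps(\ga_i,\ga_j'),
\end{equation}
and every solution of \eqref{eq:psi} arises in this way.
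\end{theorem}

\begin{example}
For simple $G$, condition (a) is that of \cite{kr1}. Condition (b) holds
automatically if $r\le2$, or if $\Gamma$ has odd order. Let $G'=\PSU(N)$ and
$r\ge3$, with $N\,|\,k$ and all $\mu_j=k\rho/N$. Then (b) holds if and only if $N$
is odd or $2N\,|\,k$. For $N=2$ this is the condition found in \cite{km}.
\end{example}

\subsection{Standard lifts}
Since $\wh M$ is simply connected, each $\delta\in\Delta(Z)$ lifts to an
automorphism of $L$ preserving the connection. The lift is unique up to a
scalar, and commutes with the loop group action by Kostant's formula.

\begin{proposition}\label{prop:std}
Each $\delta\in\Delta(Z_k)$ has a unique lift $\hat\delta$ with the following
property. For all $t=\exp\zeta$ with $\zeta\in\t^{\Gamma(\delta)}$, and all
$w_j\in\Waff^{\ga_j}$, the eigenvalue of $\hat\delta^{-1}t$ on the fiber at
$\hat m_\delta(w_1\xi_1,\ldots,w_r\xi_r)$ is
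\begin{equation}\label{eq:eigen}
\prod_{j=1}^r\ex\big(\la\mu_j,\pi_{\ga_j}\zeta\ra\big)\,
s_{\ga_j}^{\,w_j\bullet_k\mu_j-\mu_j}.
\end{equation}
If $B_k^\flat\zeta$ is a weight, the eigenvalue is the same at all points
$(m,\xi)$ with $\xi\in\t$ and $m\in F_\delta(w_1\xi_1,\ldots,w_r\xi_r)$. In
particular, $\hat\delta$ does not depend on the choice of marked points.
\end{proposition}

\begin{proof}
We let the conjugacy classes vary. Let $\Sigma$ have genus $h$ and $r+1$
boundary circles. The moduli space $\M(\Sigma)$ of flat $G$-connections, modulo
gauge transformations trivial on the boundary, is a simply connected
Hamiltonian $LG^{r+1}$-space with a pre-quantum bundle $L(\Sigma)$ \cite{mw}. Its
points are tuples $(A_0,a_i,g_j,A_j)$, where $a_i,g_j\in G$ and the $A_j$ are
connections on the circle, such that
$$\Hol(A_0)=\Phi(a,y),\qquad y_j=g_j\Hol(A_j)g_j^{-1}.$$
For $j\ge1$, a loop $\sigma$ in the $j$th factor acts by
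\begin{equation}\label{eq:act}
(g_j,A_j)\mapsto(g_j\,\sigma(0)^{-1},\,\sigma\cdot A_j),
\end{equation}
with moment map $-B_k^\flat A_j$. Reduction at $A_j=\xi_j$ gives $(\wh M,L)$.

Let $\sigma_\delta$ be the map of $\M(\Sigma)$ that multiplies $a_i$ by $\delta_i$ and
applies \eqref{eq:act} to the paths
$\sigma_{\ga_j}(\tau)=\exp(\tau v_{\ga_j})n_{\ga_j}$. It multiplies $y_j$ by $\ga_j$.
Since $\prod\ga_j=e$, it is induced by a gauge transformation $\Sigma\to G/Z$, and
so it is symplectic. Choose a lift $\hat\sigma_\delta$ to $L(\Sigma)$ preserving
the connection. By Lemma \ref{lem:lifts}, $w_j$ is represented by a loop
$\tilde w_j$ which is a product of elements of homomorphic images of $\SU(2)$
commuting with $\sigma_{\ga_j}$. Since $\SU(2)$ has no non-trivial characters, the
lifts of $\tilde w_j$ to $L(\Sigma)$ commute with $\hat\sigma_\delta$.

Let $Y\subset\M(\Sigma)$ be the subset where $A_1,\ldots,A_r\in\t$. For a weight
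$\nu$ of $T^r$, let $L_\nu\to Y/T^r$ be the quotient of $L(\Sigma)|_Y$ by the
relation $s\cdot\ell\sim s^{-\nu}\ell$. This is the quotient by the action with
moment map $(\nu_j-B_k^\flat A_j)$. By Kostant's formula, the loops $\tilde w_j$
carry $L_\mu$ to $L_{w\bullet_k\mu}$, and $\hat\sigma_\delta$ acts on each of these
bundles. In this way, over the set where $A_j=w_j\xi_j$, the bundle
$L_{w\bullet_k\mu}$ is identified with the pull-back of $L$, compatibly with $t$ and
$\hat\sigma_\delta$.

Now consider the connected family of points
$$A_0=\xi_0,\quad a_i=q_{\delta_i},\quad g_j=f_{\ga_j},\quad A_j=\xi_j'\in\t^{\ga_j}$$
of $Y$, and put $s=(s_{\ga_1},\ldots,s_{\ga_r})$. Since
$tf_\ga=f_\ga n_\ga^{-1}s_\ga$, the maps $t$ and $s^{-1}\sigma_\delta$ agree on this
family. Their lifts preserve the connection. Hence
$t\cdot\ell=C_0\,s^{-1}\cdot\hat\sigma_\delta\ell$ over the family, with $C_0$
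independent of $\xi'$. In $L_\nu$ this becomes
\begin{equation}\label{eq:C0}
t\cdot\ell=C_0\,s^\nu\,\hat\sigma_\delta\ell .
\end{equation}
Taking $\nu=w\bullet_k\mu$ gives the dependence on the $w_j$ stated in
\eqref{eq:eigen}. The torus $\exp\fa_{\Gamma(\delta)}$ fixes
$\hat m_\delta(\xi_1,\ldots,\xi_r)$, and by \eqref{eq:log} it acts on the fiber with
weight $\sum\mu_j$. This gives the dependence on $\zeta$. So a unique multiple of
$\hat\sigma_\delta$ has the required property.

Finally, the eigenvalue of $\hat\delta^{-1}t$ is locally constant on its fixed
point set. Replacing $\xi$ by $\xi+\eta$, $\eta\in\Lambda$, multiplies it by
$\ex(B_k(\eta,\zeta))$ (cf.\ \cite[Proposition 4.1]{amw2}), which is $1$ if
$B_k^\flat\zeta$ is a weight. Such a $\zeta$ exists by Lemma \ref{lem:origin}.
\end{proof}

\subsection{The central extension of $\Delta$}
For $\delta\in\Delta(Z_k)$ put
$$\vt(\delta)=\prod_{i=1}^h\eps(\delta_{2i-1},\delta_{2i})\prod_{j=1}^r\vt(\ga_j).$$

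\begin{proposition}\label{prop:cocycle}
We have $\hat\delta\,\hat\delta'=\mathsf c(\delta,\delta')\,\wh{\delta\delta'}$, where
$$\mathsf c(\delta,\delta')=\frac{\vt(\delta)\vt(\delta')}{\vt(\delta\delta')}
\prod_{i\le j}\eps(\ga_i,\ga_j').$$
\end{proposition}

\begin{proof}
Define $\mathsf c$ by the first equation.

\emph{Step 1: Independence of $\mu$.} Let $\mu'$ be another tuple of level $k$
weights, with $\mu_j'$ fixed by $\ga_j$ and $\ga_j'$. Then $\nu_j=\mu_j-\mu_j'$ is a
character of $H_{\la\ga_j,\ga_j'\ra}$. By \eqref{eq:C0} and Lemma \ref{lem:s},
passing from $\mu'$ to $\mu$ multiplies the scalar $\hat\delta/\hat\sigma_\delta$ by
$\prod n_{\ga_j}^{\nu_j}$. The same applies to $\delta'$ and $\delta\delta'$. On the
other hand, $\hat\sigma_\delta\hat\sigma_{\delta'}\hat\sigma_{\delta\delta'}^{-1}$ is a
scalar multiple of the element of $T^r$ with components
$n_{\ga_j}n_{\ga_j'}n_{\ga_j\ga_j'}^{-1}$. This element acts on $L_\mu$ through the
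weight $-\mu$. The two changes cancel.

\emph{Step 2: Reduction to $\SU(N)$.} Let $K=K_{Z_k}$ and $\xi_j''=\pi_{Z_k}\xi_j$.
Form the space $\wh M_K$ for the group $K$ and the restricted weights. The map
$$(a_i,y_j,A_0)\mapsto\big(a_i,\ y_j\exp\xi_j'',\ A_0+\textstyle\sum\xi_j''\big)$$
embeds $\wh M_K$ in $\wh M$. It respects the 2-forms, and the actions of $LK$ and
$\Delta(Z_k)$, so $L$ pulls back to the pre-quantum bundle. By Lemma
\ref{lem:center}(a), the data $v_\ga,x_\ga,K_\ga$ for $\ga\in Z_k$ are the same in
$K$ as in $G$, and we may use the same $q_\ga$. Taking $w_j=1$ and $\zeta=x_{Z_k}$ in
\eqref{eq:eigen}, we see that standard lifts restrict to standard lifts. Both
sides of the asserted formula are multiplicative over the factors of $K$. We
may thus assume $G=\SU(N)$ and $k=nN$.

\emph{Step 3: A common fixed point.} We use $\ga_0,p,q$ and the function $P$ from
Appendix \ref{app:clock}. The element $p=\exp(\rho/N)$ is regular, and
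$B_k^\flat(\rho/N)=n\rho$ is a weight. Every component of $M^{\delta,p}$ has the form
\eqref{eq:F} with $\xi_j'=w_j\xi_j$, $w_j\in\breve W_{\ga_j}$. By Proposition
\ref{prop:std} and Lemma \ref{lem:s}, the eigenvalue of $\hat\delta^{-1}p$ over any
point $(a,y)$ of this component is
\begin{equation}\label{eq:peigen}
\prod_j\ex\big(n\la\rho,\pi_{\ga_j}\xi_j'\ra\big)=\prod_jy_j^{\,n\pi_{\ga_j}\rho}.
\end{equation}

Define a point $m$ as follows. If the entries of $\delta$ and $\delta'$ in some
position are $\ga_0^b$ and $\ga_0^a$, the coordinate of $m$ in that position is
$\ga_0^xp^aq^b$. For the markings we choose the integers so that
$\sum a_j=\sum b_j=0$. For the handles we take $x=0$ and call the exponents
$\tilde a_i,\tilde b_i$. Since $pq=\ga_0qp$, we have $\Phi(m)=e$ provided
\begin{equation}\label{eq:x}
\sum_jx_j=\sum_{i<j}b_ia_j-
\sum_{i=1}^h(\tilde a_{2i-1}\tilde b_{2i}-\tilde b_{2i-1}\tilde a_{2i}),
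\end{equation}
and we choose the $x_j$ accordingly. Conjugation by $p$ acts on $m$ as $\delta$,
and conjugation by $q^{-1}$ acts as $\delta'$. So the class of $y_j$ is fixed by
$\ga_j$ and $\ga_j'$. It corresponds to a level $k$ weight, because $y_j^N$ is
central. By Step 1 we may assume $m\in M$.

Let $z,z',z''$ be the eigenvalues of $\hat\delta^{-1}p$, $\hat\delta'^{-1}q^{-1}$ and
$(\wh{\delta\delta'})^{-1}q^{-1}p$ on the fiber at $(m,0)$. Since the lifts commute
with $G$, we have $\mathsf c(\delta,\delta')=z''/(zz')$. By Lemma
\ref{lem:center}(c), the pairs $(q^{-1},p)$ and $(q^{-1}p,q)$ are conjugate to
$(p,q)$. Moreover
$$\ga_0^xp^aq^b=\ga_0^{x+ab}(q^{-1})^{-b}p^a=\ga_0^{x-a(a+1)/2}(q^{-1}p)^aq^{a+b}.$$
Hence \eqref{eq:peigen} computes all three eigenvalues, and
$$\mathsf c(\delta,\delta')=\prod_j\left(
\frac{P(x_j-a_j(a_j+1)/2,\,a_j,\,a_j+b_j)}
{P(x_j,a_j,b_j)\,P(x_j+a_jb_j,-b_j,a_j)}\right)^{n}.$$
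Insert \eqref{eq:clock}. The powers of $\varrho$ cancel because
$\sum a_j=\sum b_j=0$. By \eqref{eq:x}, the signs combine to
$$\prod_{i\le j}\eps(\ga_i,\ga_j')\prod_{i=1}^h
\eps(\delta_{2i-1},\delta'_{2i})\,\eps(\delta'_{2i-1},\delta_{2i}).$$
The second product is the contribution of the handles to
$\vt(\delta)\vt(\delta')/\vt(\delta\delta')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:preq}]
The lifts of elements of $\Delta$ form a central extension by $\U(1)$. It splits
if and only if it is abelian. By Proposition \ref{prop:cocycle} and
$\prod\ga_j=e$, the commutator on $\Delta_\partial$ is $\prod_j\eps(\ga_j,\ga_j')$.

The remaining commutators are found as in \cite[Section 3.2]{me}. The
commutator of lifts of $\delta$ and $\delta'$ is $\ex(\pm\text{area})$, for the
symplectic area of any square in $\wh M$ whose opposite sides are matched by
$\delta$ and $\delta'$. Let $\wh M_0$ be the space for genus zero and the same
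markings. The 2-form pulls back to a product form on
$T^{2h}\times\wh M_0\subset\wh M$, and on each $T^2$ it is the standard form defined
by $B_k$. A product of two paths shows that lifts of $\Gamma^{2h}$ commute with
lifts of $\Delta_\partial$. A parallelogram in $T^{2h}$ shows that lifts of
$\exp v,\exp v'\in\Gamma^{2h}$ commute if and only if
$\sum_i(B_k(v_{2i-1},v_{2i}')-B_k(v_{2i},v_{2i-1}'))\in\Z$. This proves the
criterion.

Given a pre-quantization, define $\psi$ on $\Delta(\Gamma\cap Z_k)$ by
\begin{equation}\label{eq:psidef}
\hat\delta=\vt(\delta)\,\psi(\delta)\,\delta_L .
\end{equation}
Then Proposition \ref{prop:cocycle} gives \eqref{eq:psi}. Any other solution
differs from $\psi$ by a character. This character extends to $\Delta$, and can
be used to twist the lift.
\end{proof}

\section{Verlinde formulas with any number of markings}

We now have all the terms of the fixed point formula, and arrive at our main
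result.

\begin{theorem}\label{th:main}
Let $G'=G/\Gamma$ be a compact connected semi-simple group. Let $h\ge0$ and
$\mu_1,\ldots,\mu_r\in\Lambda_k^*$, and suppose that conditions (a) and (b) of
Theorem \ref{th:preq} hold. For any pre-quantization of $M'$, with associated
function $\psi$,
\begin{equation}\label{eq:main}
\chi(M'\qu G)=\frac1{\#\Delta}\sum_{\delta\in\Delta(\Gamma\cap Z_k)}\phi(\delta)
\sum_{\lam}S_{0\lam}^{\,2-2h-r}\prod_{j=1}^rS^{\ga_j}_{\mu_j\lam}.
\end{equation}
Here $\lam$ runs over the level $k$ weights fixed by all entries of $\delta$, and
$$\phi(\delta)=\psi(\delta)\prod_{i=1}^h\eps(\delta_{2i-1},\delta_{2i})
\prod_{j=1}^r\ex\Big({\textstyle\frac32}B_k(x_{\ga_j},x_{\ga_j})
+\la\mu_j,u_{\ga_j}\ra\Big).$$
\end{theorem}

\begin{proof}
Fix $\lam$, and $\delta\in\Delta$ whose entries fix $\lam$. In particular the entries
lie in $Z_k$. Write $\zeta=\zeta_\lam$, $t=t_\lam$. By Proposition \ref{prop:int},
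the integral in \eqref{eq:fp} is the same for all components of $M^{\delta,t}$. So
we have to sum the numbers $z\kappa$, which we evaluate at the marked points. Here
$z$ is the eigenvalue of $\delta_L^{-1}t$. By \eqref{eq:psidef}, \eqref{eq:eigen},
\eqref{eq:factor} and \eqref{eq:theta}, the value for $F_\delta(\xi')$ is
$$z\kappa=\frac{\vt(\delta)\psi(\delta)}{|J(t)|^{2h}}\prod_{j=1}^r
\Big(C_{\ga_j}\,\ex\big(\la\mu_j,\pi_{\ga_j}\zeta\ra\big)
\sum_{w\in\Waff^{\ga_j},\ w\xi_j=\xi_j'}R_j(w)\Big),$$
where
$$R_j(w)=\sgn(w)\,s_{\ga_j}^{\,w\bullet_l(\mu_j+\rho)-(\mu_j+\rho)}.$$
Composing $w$ with translation by $\eta\in\Lambda_{\ga_j}$ multiplies $R_j(w)$ by
$s_{\ga_j}^{B_l^\flat\eta}$. But $\xi_j'$ and $\xi_j'+\eta$ give the same component,
and $z\kappa\ne0$. So this factor is $1$. The sum over all components therefore
replaces the inner sum by a sum over $\Waff^{\ga_j}/\Lambda_{\ga_j}$, that is, over
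$\breve W_{\ga_j}$.

Drop the indices $j$ and $\ga_j$. By Lemma \ref{lem:s} at level $l$,
$$\sum_{w\in\breve W}R(w)=i^{d}\,\Vol(\fa/\Lambda_\ga)\,
\ex\big(-B_l(\zeta_\mu-o,\zeta-o)\big)\,S^\ga_{\mu\lam}.$$
Using $\zeta-o=\pi\zeta-u$, we collect the exponents:
\begin{multline*}
B_c(\zeta_*-o,\zeta-o)+B_c(u,\zeta-\zeta_*)+\la\mu,\pi\zeta\ra
-B_l(\zeta_\mu-o,\zeta-o)\\
=\la\mu,u\ra+\la\lam-B_k^\flat o,u\ra.
\end{multline*}
The last term is a sum over the exceptional factors on which $\ga_j\ne e$. Each
summand lies in $\hh\Z$ by Lemma \ref{lem:origin}, and does not depend on $j$. An
exceptional factor has center $\Z_2$, so it occurs for an even number of indices
$j$. Hence these terms drop out of the product, and
$$\sum_{F\subset M^{\delta,t}}z\kappa=\frac{\phi(\delta)}{|J(t)|^{2h+r}}
\prod_{j=1}^rD_{\ga_j}^{1/2}\,\Vol(\fa_{\ga_j}/\Lambda_{\ga_j})\,S^{\ga_j}_{\mu_j\lam}.$$
Multiply by the integral from Proposition \ref{prop:int} and by
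$S_{0\lam}^2/\#\Delta$, and sum over $\lam$ and $\delta$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The proof applies unchanged to any subgroup of $\Delta(Z)$ with a lift to
$L$. For the cyclic group generated by $\delta$, Fourier transform over the lifts
isolates the term of \eqref{eq:main} belonging to $\delta$. This term is thus the
equivariant index of $\delta$ on $M\qu G$, and corresponds to the trace
conjectured in \cite{fs}.
\item For $r=1$ the group $\Delta_\partial$ is trivial, and $\psi$ is a character.
We recover \cite[Theorem 5.1]{me}, now for semi-simple groups. At the levels
of \cite[Theorem 4.1]{amw1} the signs $\eps$ are trivial on $\Gamma$, and the sum
over $\delta$ gives the formula of \cite[Theorem 5.1]{amw1}. (Those papers label
the marking by the dual weight.)
\item For $G'=\SO(3)$, $k$ even and $\ga\ne e$, we have $S^\ga=1$,
$\eps(\ga,\ga)=(-1)^{k/2}$ and $\vt(\ga)=\ex(3k/16)$. This gives the formulas of
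\cite{km}.
\end{enumerate}
\end{remarks}

\subsection{The case $G'=\PSU(p)$}
Let $p$ be an odd prime dividing $k$. The only weight with non-trivial
stabilizer is $\lam_0=k\rho/p$. We have $\eps=\vt=1$, and $S^\ga=1$ for $\ga\ne e$.
Put $D=S_{0\lam_0}^{-1}=(1+k/p)^{(p-1)/2}$ and $\chi_0=\chi_{\lam_0}(t_{\lam_0})$.
Suppose that $\mu_j=\lam_0$ exactly for $j\le n$, where $n\ge1$. For $\psi=1$, the
theorem gives
$$\chi(M'\qu G)=p^{1-2h-n}\Big(\chi(M\qu G)
+D^{2h-2}\,(p^{2h}E_n-\chi_0^{\,n})\prod_{j>n}\chi_{\mu_j}(t_{\lam_0})\Big),$$
where the sum over $\Delta_\partial$ has produced the factor
$$E_n=\frac1p\Big(\big(\chi_0+(p-1)D\big)^n+(p-1)(\chi_0-D)^n\Big).$$

\subsection{Arbitrary compact connected groups}
Let $G''$ be compact and connected, with commutator subgroup $G'=G/\Gamma$. Let
$T_0$ be the identity component of its center. Then
$G''=(G\times T_0)/\tilde\Gamma$ for a finite central subgroup with
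$\tilde\Gamma\cap G=\Gamma$. Fix an invariant inner product $B''$ extending $B_k$.
An element of $\tilde\Gamma$ can preserve a conjugacy class of $G\times T_0$ only if
it lies in $\Gamma$. As in Section \ref{sec:prime}, the moduli spaces for $G''$ are
therefore disjoint unions of spaces $M''\qu G$, with
$$M''=(M\times T_0^{2h})/(\tilde\Gamma^{2h}\times\Delta_\partial).$$

\begin{corollary}\label{cor:general}
The space $M''$ is pre-quantizable if and only if condition (b) of Theorem
\ref{th:preq} holds and, in case $h\ge1$, $B''$ is integer-valued on the integral
lattice of $G''$. A pre-quantization of $M''$ induces one of $M'$, and
$$\chi(M''\qu G)=\Vol_{B''}(G''/G')^{2h}\,\chi(M'\qu G).$$
\end{corollary}

\begin{proof}
For the criterion, replace $T_0$ by its universal cover and compute the
commutators as in the proof of Theorem \ref{th:preq}. A pre-quantum bundle pulls
back to an exterior product $L\boxtimes L_0$ over $\wh M\times T_0^{2h}$. The subgroup
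$\Delta$ acts trivially on $T_0^{2h}$, and so it acts on $L$. The other elements of
$\tilde\Gamma^{2h}\times\Delta_\partial$ move every point of $T_0^{2h}$, and do not
contribute to \eqref{eq:fp}. Thus each contribution for $M'$ is multiplied by
$\Vol_{B''}(T_0)^{2h}/[\tilde\Gamma:\Gamma]^{2h}$.
\end{proof}

For $\U(N)$ and closed surfaces, this is the index version of a result of
Donagi and Tu \cite{dt}.

\begin{appendix}

\section{Fixed points of the center}\label{app:center}

\begin{proof}[Proof of Lemma \ref{lem:center}]
(a) The group $K_\Gamma$ is simply connected, being the commutator subgroup of
the centralizer of a torus. The $w_\ga$ fix $\fa_\Gamma$ pointwise, so they lie in
its Weyl group. Since the spaces $(1-w_\ga)\t$ span $\fa_\Gamma^\perp$, this is the
Cartan subalgebra of $K_\Gamma$. It contains the $v_\ga$, so $\Gamma\subset K_\Gamma$.
Positive roots take values in $[0,1]$ on $\Alc$, hence $\Alc$ projects into the
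alcove of $K_\Gamma$. The point $\zeta_*$ projects to the interior point $x_\Gamma$.
So the affine action of $\Gamma$ on $\fa_\Gamma^\perp$ preserves this alcove, and
agrees with the action defined by $K_\Gamma$. It has only one fixed point.
Therefore $\Gamma$ is transitive on the vertices of the alcove of each simple
factor. All these vertices are then central, which happens only in type $A$.

(b) An alcove $w\Alc$ is $\ga$-stable if and only if $\ga w\ga^{-1}=w$. Since $\t^\ga$
contains the regular point $\zeta_*$, it is covered by the stable alcoves. The
walls of $\Alc^\ga$ correspond to the $\ga$-orbits $O$ of simple affine roots that
are not whole components of the affine diagram. The longest element $w_O$ of the
Weyl group of $O$ commutes with $\ga$, fixes the wall, and moves $\zeta_*$. It is
therefore the reflection in that wall, and the $w_O$ generate $\Waff^\ga$.

If $w\xi=\bar w\xi+\eta$ commutes with $\ga$, then
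$w(x_\ga+X)=x_\ga+\bar wX+\pi_\ga\eta$ for $X\in\fa_\ga$. It remains to realize
translation by $\pi_\ga\eta$ for any $\eta\in\Lambda$. The element $\exp(\pi_\ga\eta)$
lies in $K_\ga$ and is central there. By (a), $\exp(x_\ga+\pi_\ga\eta)$ is thus
conjugate to $\exp x_\ga$ under the Weyl group of $K_\ga$, which fixes $\fa_\ga$
pointwise. So some element of $\Waff$ acts on $\t^\ga$ by this translation. It takes
$\Alc$ to a stable alcove, and hence lies in $\Waff^\ga$.

(c) The second matrix permutes the $N$ eigenlines of the first cyclically. The
determinant conditions fix the eigenvalues of the first matrix and the product
of the non-zero entries of the second. This determines the pair up to
conjugacy.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:origin}]
We may assume that $G$ is simple and $\ga\ne e$. The first assertion needs proof
only in the exceptional cases. In the usual coordinates for $B_N$,
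\begin{gather*}
\Alc^\ga=\{\xi_1=\hh\ge\xi_2\ge\cdots\ge\xi_N\ge0\},\\
x_\ga=(\hh,0,\ldots,0),\qquad o_\ga=(\hh,\ldots,\hh).
\end{gather*}
For $C_{2n}$,
\begin{gather*}
\Alc^\ga=\{\xi_i+\xi_{2n+1-i}=\hh,\ \
\hh\ge\xi_1\ge\cdots\ge\xi_n\ge{\textstyle\frac14}\},\\
x_\ga=({\textstyle\frac14},\ldots,{\textstyle\frac14}),\qquad
o_\ga=(\hh,\ldots,\hh,0,\ldots,0).
\end{gather*}
In both cases an isometry of $\Alc^\ga$ exchanges $x_\ga$ and $o_\ga$, so $o_\ga$ is
special. Also $2u_\ga$ lies in $\pi_\ga\Lambda$, all roots are integral on $2u_\ga$, and
$B_1^\flat o_\ga$ is a weight. In particular $Z_k=Z$ for every $k$.

Now let $G$ be non-exceptional, and let $\Gamma\subset Z$ have exponent $n$. A level
$k$ weight is fixed by $\Gamma$ if and only if its affine Dynkin labels are constant
on orbits. By inspection of the affine diagrams, the sum of the comarks over
each orbit is divisible by $n$, and for some orbit it equals $n$. So $\Gamma$ fixes
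a level $k$ weight if and only if $n\,|\,k$. Thus $Z_k=\{\ga\,|\ \ga^k=e\}$, and $Z_k$
has a common fixed weight. If $\ga$ has order $n$ dividing $k$, then
$B_k^\flat x_\ga=\frac kn\sum_{i=1}^nB_1^\flat v_{\ga^i}$ is a weight.
\end{proof}

\section{Lifts of affine Weyl group elements}\label{app:lifts}

Write the simple affine roots as $\alpha_i+m_i$, with $\alpha_i\in\Rt$ and
$m_i\in\{0,1\}$. For suitable root vectors $e_i$ of the $\alpha_i$, the centralizer of
$\sum e_i$ in $G$ contains a maximal torus, Kostant's torus in apposition \cite{ko}.
Meinrenken showed that this torus meets each $N_\ga$ \cite[Section 2.4]{me}. Choose
$n_\ga$ in the intersection. Since $w_\ga$ permutes the $\alpha_i$, the map
$\Ad_{n_\ga}$ permutes the $e_i$. Let $\sigma_\ga(\tau)=\exp(\tau v_\ga)n_\ga$. For an
orbit $O$ defining a wall of $\Alc^\ga$, let $\fn_O$ be the Lie algebra generated by
the $e_i$, $i\in O$. The next lemma is a form of a standard argument for twining
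characters, cf.\ \cite{fss1}.

\begin{lemma}\label{lem:lifts}
We have $\det(-\Ad_{n_\ga}|_{\fn_O})=-1$. The element $w_O$ is represented by a loop
in the image of a homomorphism $\SU(2)\to LG$ that commutes with $\sigma_\ga$.
Consequently each $w\in\Waff^\ga$ is represented by a product $\tilde w$ of such loops,
and $g_w=\tilde w(0)$ is a representative of $\bar w$ commuting with $n_\ga$.
\end{lemma}

\begin{proof}
The diagram $O$ is of finite type and has a transitive group of automorphisms.
So it is a union of copies of $A_1$, or a union of copies of $A_2$. The vectors
$e_i$, $i\in O$, are permuted cyclically, and contribute $-1$ to the determinant. In
the second case $\fn_O$ also contains one bracket for each copy of $A_2$. These are
permuted cyclically with total sign $-1$, and contribute $+1$.

Conjugation by $\sigma_\ga$ permutes the loops $\tilde e_i(\tau)=\ex(-m_i\tau)e_i$.
Hence it fixes $\sum_{i\in O}\tilde e_i$. The summands have equal length, so this
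element and its conjugate generate a principal $\mathfrak{sl}_2$ in the
finite-dimensional subalgebra of type $O$. The Weyl element of the corresponding
$\SU(2)$ represents the longest element $w_O$.
\end{proof}

\section{Clock and shift matrices}\label{app:clock}

Let $G=\SU(N)$ and $k=N$, and identify $\t\cong\t^*$ by the basic inner product. Let
$\ga_0=\ex(1/N)\in Z$. Then $p=p_{\ga_0}=\exp(\rho/N)$ is diagonal, and $q=q_{\ga_0}$
permutes the coordinate lines cyclically. We have $pq=\ga_0qp$ and
$q^N=(-1)^{N-1}$.

Let $\ga=\ga_0^b$ and $d=\gcd(b,N)$. For $1\le i\le d$, let $V_i$ be the sum of the
coordinate lines with index congruent to $i$ modulo $d$. The group $H_\ga$ consists
of the matrices preserving each $V_i$. The vector $\pi_\ga\rho$ has entries
$(d+1)/2-i$ on $V_i$. It is thus a weight, with character
$$y^{\pi_\ga\rho}=\prod_{i=1}^d\det(y|_{V_i})^{-i}.$$
For integers $x,a,b$ we put $P(x,a,b)=(\ga_0^xp^aq^b)^{\pi_\ga\rho}$, with
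$\ga=\ga_0^b$.

\begin{lemma}\label{lem:clock}
We have $\eps(\ga_0^b,\ga_0^a)=(-1)^{(N-1)ab}$ and $\vt(\ga_0^b)=\ex((N^2-d^2)/8)$.
There is a root of unity $\varrho$, depending only on $N$, such that
\begin{multline}\label{eq:clock}
\frac{P(x-a(a+1)/2,\,a,\,a+b)}{P(x,a,b)\,P(x+ab,-b,a)}\\
=\frac{\vt(\ga_0^a)\,\vt(\ga_0^b)}{\vt(\ga_0^{a+b})}\,
(-1)^{(N-1)(x+ab)}\,\varrho^{\,a-b}.
\end{multline}
\end{lemma}

\begin{proof}
We have $Nx_\ga=\rho-\pi_\ga\rho$, $\|\rho\|^2=N(N^2-1)/12$ and
$\|\pi_\ga\rho\|^2=N(d^2-1)/12$. This gives $\vt$. The character $\pi_\ga\rho$ takes the
value $(-1)^{d-1}$ on $\ga_0$. So $\eps(\ga,\ga_0^a)=(-1)^{(N-d)a}$, which is the stated
value.

On $p$ the character takes the value $\ex((d^2-1)/12)$. Since
$\det(q^d|_{V_i})=(-1)^{N-N/d}$, its value on $q^d$ is $1$ for odd $d$ and $(-1)^{N/2}$
for even $d$. Writing $\frac1{12}=\frac13-\frac14$, we find $P=P_2P_3$, where
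$$P_2=\begin{cases}(-1)^{x+Nb/4}\,i^a&\text{if }2\,|\,d,\\1&\text{otherwise,}\end{cases}
\qquad
P_3=\begin{cases}\ex(-a/3)&\text{if }3\,|\,d,\\1&\text{otherwise.}\end{cases}$$
If $3\,|\,N$, then going through the residues of $a,b$ modulo $3$ shows that $P_3$
contributes $\ex((a-b)/3)$ to the left side of \eqref{eq:clock}. If $N$ is odd, then
$P_2=\vt=1$ and we are done.

Let $N=2n$. Then $\vt(\ga_0^b)$ equals $(-1)^{(n+1)b/2}$ for even $b$, and
$(-1)^n\ex(-1/8)$ for odd $b$. We obtain the following table.
$$\begin{array}{c|c|c}
(a,b)\bmod2&\text{contribution of }P_2&
\vt(\ga_0^a)\vt(\ga_0^b)/\vt(\ga_0^{a+b})\\ \hline
\rule{0mm}{5mm}(0,0)&(-1)^x\,i^{\,b-a}&1\\
(1,0)&(-1)^{x+nb/2}\,i^{-a}&(-1)^{(n+1)b/2}\\
(0,1)&(-1)^{x+na/2}\,i^{\,b}&(-1)^{(n+1)a/2}\\
(1,1)&-i\,(-1)^{x+n(a+b)/2}&-i\,(-1)^{(n+1)(a+b)/2}
\end{array}$$
In each row the quotient of the two entries is $(-1)^{x+ab}\,i^{\,b-a}$.
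\end{proof}

\end{appendix}

\end{document}
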